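\documentclass{amsart}

\usepackage[all]{xy}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{dfn}[lem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Stab}{\operatorname{Stab}}

\begin{document}

\title[Foldings and stabilizers]{Twisted foldings and stabilizers of mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lanini and Zainoulline proved that a twisted quadratic folding of a root system, such as the Lusztig folding of $E_8$ to $H_4$, induces a homomorphism between the structure algebras of the associated moment graphs. We give a short proof of this theorem. It treats all foldings and all roots at once, and its only outside ingredient is the elementary fact that stabilizers in a finite real reflection group are generated by reflections.
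\end{abstract}

\maketitle

\section{Introduction}

Let the symmetric group $S_4$ act on $\R^4$, with roots $e_i-e_j$. Projecting the roots to the plane $E=\{(a,b,-b,-a)\}$ folds the root system $A_3$ to $C_2$. The reflection of $E$ which exchanges $a$ and $b$ is induced by $(12)(34)$, which is not a reflection of $\R^4$. But the stabilizer of the mirror $a=b$ is generated by the reflections $(12)$ and $(34)$, and their roots project to vectors normal to that mirror. This note is built on the general form of this observation.

Foldings along diagram automorphisms are classical (Steinberg~\cite{St}). The folding of $E_8$ to $H_4$, found by Lusztig~\cite{Lu} and studied further by Moody--Patera~\cite{MP}, does not come from such an automorphism. Lanini--Zainoulline~\cite{LZ} unified it with the involutive foldings under the name of twisted quadratic foldings. Their main theorem \cite[Theorem~6.2]{LZ} attaches to such a folding compatible ring homomorphisms
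\[
\iota^*\colon \ZZ(\G)\to\ZZ(\G_\tau)\quad\text{and}\quad
\bar\iota^*\colon \overline{\ZZ}(\G)\to\overline{\ZZ}(\G_\tau)
\]
of structure algebras and of their augmentations. Serizawa~\cite{Se} later studied the effect of $\iota^*$ on Schubert classes. The vertex map $\iota$ does not send edges to edges, so the pull-backs along morphisms of moment graphs of \cite{LZ2} do not give this theorem.

The argument of \cite{LZ}, the only earlier one we know, has a long preparation. The eigenspaces of the folding operator are computed in coordinates (\S2). Further computations show that the generators of the folded group $W_\tau$ commute with this operator and act as reflections (\S3). Then $W_\tau$ is embedded in the Weyl group $W$ (\S4), and a dominance computation provides $\iota$ (\S5). Finally, each folded edge is replaced by an explicit path, separately for the two kinds of simple roots (\S6).

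We prove the same statement (Theorem~\ref{thm:main}), over the same coefficient rings, without these computations, the embedding of groups or the distinction of cases. The idea is that, modulo a folded root $\beta$, an element of $\ZZ(\G)$ becomes a function which is invariant under the whole stabilizer in $W$ of the mirror of $\beta$. So it does not matter how the reflection in $\beta$ is extended to an element of $W$, and it is enough to know that some extension exists. The same fact about stabilizers, applied to one vector, produces $\iota$. We use no result of \cite{LZ}, and the assumption made there that the folding preserves the parabolic subset is not needed.

The definitions below are those of \cite{LZ}. From there we also keep the basic mechanism that congruences can be chained along edges whose labels have proportional projections. Products of commuting reflections as lifts of folded reflections go back to \cite{St,Lu}; see M\"uhlherr~\cite{Mu} and Elias--Heng~\cite{EH} for the general theory of the resulting embeddings. Using stabilizers to study the group induced on a subspace is a familiar device, see e.g.\ Lehrer--Springer~\cite{LS}. Our contribution is its application to structure algebras.

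\section{Folded representations}

We recall the setting of \cite[\S\S2--3]{LZ}. Let $k\subset\R$ be a subring and let $l=k[x]/(p(x))$, where $p(x)=x^2-c_1x+c_2$ has invertible constant term and discriminant. Let $\tau\in l$ be the class of $x$ and put $\sigma=c_1-\tau$. It is assumed that either $l\subset\R$ (the non-split case) or $p(x)=x^2-1$ (the split case).

Let $U$ be $l^n$ regarded as a $k$-module, and let $\T$ be multiplication by $\tau$ on $U$. Put $B(u,v)=pr(u\cdot v)$, where $u\cdot v\in l$ is the dot product and $pr(a+b\tau)=a$ for $a,b\in k$.

\begin{dfn}
Let $\Phi\subset\Lambda$ be a root datum with simple roots $\Delta$, realized in $U$. This means that $\Lambda\subset U$, the form $B$ is positive definite, and the coroots are given by $\gamma^\vee=2B(\gamma,-)/B(\gamma,\gamma)$. We call $(U,\T)$ a \emph{folded representation} if $\T$ restricts to an automorphism of the root lattice and
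\[
\Delta=\Delta^{\T}\amalg\Delta_{rat}\amalg\T(\Delta_{rat}),
\]
where $\T\alpha=\alpha$ for $\alpha\in\Delta^\T$, and $\alpha\cdot\alpha\in k$ for $\alpha\in\Delta_{rat}$.
\end{dfn}

Fix a folded representation. We work in the Euclidean space $V=U\otimes_k\R$, where the Weyl group $W$ is generated by the reflections $r_\gamma$, $\gamma\in\Phi$. By the definition of $B$, the operator $\T$ is self-adjoint and
\begin{equation}\label{eq:orth}
B(\alpha,\T\alpha)=pr\big(\tau(\alpha\cdot\alpha)\big)=0\qquad\text{for }\alpha\in\Delta_{rat}.
\end{equation}
Also $-\tau\sigma=pr(\tau^2)>0$, since this is the squared length of $(\tau,0,\dots,0)$.

We follow two conventions of \cite{LZ}: in the non-split case $\tau$ is the positive root of $p$, and in the split case $(l,\tau,\sigma)$ is replaced from now on by $(k,1,-1)$. Thus in both cases
\[
k\subset l\subset\R,\qquad \sigma<0<\tau,\qquad (\T-\tau)(\T-\sigma)=0.
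\]
As $\T$ is self-adjoint,
\begin{equation}\label{eq:pi}
\pi=\frac{\T-\sigma}{\tau-\sigma}
\end{equation}
is the orthogonal projection of $V$ onto $E=\ker(\T-\tau)$, and $\pi\T=\tau\pi$. The restriction of $\pi$ to $U$ is the map $\pi_\tau$ of \cite{LZ}.

For $\alpha\in\Delta^\T\amalg\Delta_{rat}$ put $\bar\alpha=\pi(\alpha)$ and call $\Delta_\alpha=\{\alpha,\T\alpha\}$ a \emph{block}. The blocks partition $\Delta$. From \eqref{eq:orth}, \eqref{eq:pi} and $\pi\T=\tau\pi$, respectively, we read off:
\begin{itemize}
\item[(F1)] distinct roots of $\Delta_\alpha$ are orthogonal;
\item[(F2)] $\bar\alpha$ is a combination of the roots of $\Delta_\alpha$ with strictly positive coefficients;
\item[(F3)] for $\delta\in\Delta_\alpha$ we have $\pi(\delta)=c\bar\alpha$ with $c\in l$, $c>0$.
\end{itemize}
The operator $\T$ plays no further role in the proof.

\section{Twisted foldings of root systems}

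For a nonzero $\beta\in E$ let $R_\beta$ be the reflection of $E$ in the mirror $E\cap\beta^\perp$. Let $\Delta_\tau$ be the set of all $\bar\alpha$, and let $W_\tau$ be the group generated by the $R_{\bar\alpha}$. The \emph{twisted folding} of $\Phi$ is $\Phi_\tau=W_\tau(\Delta_\tau)$. Note that $R_\beta\in W_\tau$ for $\beta\in\Phi_\tau$.

\begin{lem}\label{lem:ext}
Every $g\in W_\tau$ is the restriction to $E$ of some $w\in W$, and then $\pi w=g\pi$. In particular, $\pi(\Phi)$ is $W_\tau$-stable and contains $\Phi_\tau$.
\end{lem}

\begin{proof}
To find $w$ we may assume $g=R_{\bar\alpha}$. Take $w=\prod_{\delta\in\Delta_\alpha}r_\delta$. By (F1) it acts as $-1$ on the span of $\Delta_\alpha$, which contains $\bar\alpha$ by (F2). It fixes every $v\in E\cap\bar\alpha^\perp$, because $B(v,\delta)=B(v,\pi\delta)=0$ for $\delta\in\Delta_\alpha$ by (F3). Hence $w|_E=R_{\bar\alpha}$. Finally, an isometry which preserves $E$ commutes with $\pi$.
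\end{proof}

The next lemma is what allows us to work over $l$ rather than over $\R$.

\begin{lem}\label{lem:int}
For $\beta\in\Phi_\tau$ we have $\pi(\Phi)\cap\R\beta\subset l\beta$.
\end{lem}

\begin{proof}
Since $\pi(\Phi)$ is $W_\tau$-stable, we may assume $\beta\in\Delta_\tau$. Now $\pi(\Phi)$ lies in the $l$-span of $\Delta_\tau$ by (F3), and $\Delta_\tau$ is linearly independent over $\R$ by (F2).
\end{proof}

\section{Twisted foldings and moment graphs}

Let $\Theta\subset\Delta$. Choose a dominant vector $\theta$ whose stabilizer is the parabolic subgroup $W_\Theta$, and put $\mu=\pi(\theta)$. The moment graph $\G$ has vertex set $W\theta$, and distinct vertices $x$ and $r_\gamma x$ are joined by an edge labelled by the positive root $\gamma$. The moment graph $\G_\tau$ is built in the same way from $W_\tau\mu$ and $\Phi_\tau$. Structure algebras do not depend on the orientation of edges, so we ignore it.

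For $X\subset V$ let $\Stab(X)$ be the group of all $w\in W$ which fix $X$ pointwise. We quote one textbook result.

\begin{prop}[{\cite[Theorem~1.12]{Hu}}]\label{prop:stab}
The group $\Stab(X)$ is generated by the reflections $r_\gamma$ with $\gamma\in\Phi$ orthogonal to $X$.
\end{prop}

This is the usual description of the stabilizer of a dominant vector, on which \cite[Lemma~5.2]{LZ} also relies: replace $X$ by a generic vector of its span and move that vector into the closed dominant chamber.

\begin{lem}\label{lem:iota}
The rule $\iota(w\mu)=w\theta$, where $w\in W$ extends an element of $W_\tau$, defines an injection $\iota\colon W_\tau\mu\to W\theta$. If $w$ extends $g\in W_\tau$, then $\iota(gy)=w\,\iota(y)$ for all $y\in W_\tau\mu$.
\end{lem}

\begin{proof}
The rule is well defined if $\Stab(\mu)\subset\Stab(\theta)$, and by Proposition~\ref{prop:stab} it suffices to check this inclusion on reflections. Let $\gamma$ be a positive root with $0=B(\gamma,\mu)=B(\pi\gamma,\theta)$. By (F2) and (F3), $\pi\gamma$ is a non-negative combination of simple roots which involves every simple root occurring in $\gamma$. As $\theta$ is dominant, all these simple roots are orthogonal to $\theta$, and hence so is $\gamma$.

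The formula for $\iota(gy)$ is immediate from the rule, and $\iota$ is injective because $\pi(w\theta)=w\mu$ by Lemma~\ref{lem:ext}.
\end{proof}

This is the vertex map of \cite[\S5]{LZ}, which is given by the same rule with $w$ in the group generated by the products $\prod_{\delta\in\Delta_\alpha}r_\delta$.

\section{Twisted foldings and structure algebras}

Let $S=Sym_k(k\otimes\Lambda)$ and $S_\tau=Sym_l(\Lambda_\tau)$, where $\Lambda_\tau$ is the $l$-span of $\pi(\Lambda)$. The projection induces a homomorphism of graded $k$-algebras $\pi\colon S\to S_\tau$. The \emph{structure algebras} of the two graphs (cf.\ Fiebig~\cite{Fi}) are
\begin{align*}
\ZZ(\G)&=\Big\{(z_x)\in\bigoplus_{x\in W\theta}S \;\Big|\; z_x-z_{r_\gamma x}\in\gamma S\ \text{ for all }x\text{ and all }\gamma\in\Phi\Big\},\\
\ZZ(\G_\tau)&=\Big\{(b_y)\in\bigoplus_{y\in W_\tau\mu}S_\tau \;\Big|\; b_y-b_{R_\beta y}\in\beta S_\tau\ \text{ for all }y\text{ and all }\beta\in\Phi_\tau\Big\},
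\end{align*}
with coordinatewise operations. Opposite roots impose the same condition. Let $\II\subset S$ and $\II_\tau\subset S_\tau$ be the ideals generated by the elements of positive degree. The \emph{augmented structure algebras} are
\[
\overline{\ZZ}(\G)=\ZZ(\G)/\II\ZZ(\G)\quad\text{and}\quad
\overline{\ZZ}(\G_\tau)=\ZZ(\G_\tau)/\II_\tau\ZZ(\G_\tau),
\]
and $f$, $f_\tau$ denote the quotient maps.

\begin{thm}[{cf.\ \cite[Theorem~6.2]{LZ}}]\label{thm:main}
For every folded representation $(U,\T)$ and every $\Theta\subset\Delta$, the formula
\[
(\iota^*z)_y=\pi(z_{\iota(y)}),\qquad y\in W_\tau\mu,
\]
defines a ring homomorphism $\iota^*\colon\ZZ(\G)\to\ZZ(\G_\tau)$. It descends to the augmented structure algebras, and the resulting square of $k$-algebra homomorphisms commutes:
\[
\xymatrix{
\ZZ(\G)\ar[d]_{\iota^*}\ar[r]^f & \overline{\ZZ}(\G)\ar[d]^{\bar\iota^*}\\
\ZZ(\G_\tau)\ar[r]^{f_\tau} & \overline{\ZZ}(\G_\tau).
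}
\]
\end{thm}

\begin{proof}
Fix $z\in\ZZ(\G)$ and $\beta\in\Phi_\tau$. Let $H=E\cap\beta^\perp$ be the mirror of $\beta$, and consider the function
\[
F\colon W\theta\to S_\tau/\beta S_\tau,\qquad x\mapsto\pi(z_x)\bmod\beta.
\]
If a root $\gamma\in\Phi$ is orthogonal to $H$, then so is $\pi\gamma$. Thus $\pi\gamma\in\R\beta$, and $\pi\gamma\in l\beta$ by Lemma~\ref{lem:int}. Since $z_x-z_{r_\gamma x}\in\gamma S$, the function $F$ is $r_\gamma$-invariant. By Proposition~\ref{prop:stab} it is invariant under $\Stab(H)$.

By Lemma~\ref{lem:ext}, $R_\beta$ extends to some $w\in W$. This $w$ fixes $H$ pointwise, as $R_\beta$ does. Hence, by Lemma~\ref{lem:iota},
\[
F(\iota(R_\beta y))=F(w\,\iota(y))=F(\iota(y))\qquad\text{for all }y\in W_\tau\mu.
\]
These are the congruences which say that $\iota^*z\in\ZZ(\G_\tau)$.

The map $\iota^*$ is a $k$-algebra homomorphism because $\pi\colon S\to S_\tau$ is one. Since $\iota^*(sz)=\pi(s)\iota^*(z)$ for $s\in S$ and $\pi(\II)\subset\II_\tau$, it maps $\II\ZZ(\G)$ into $\II_\tau\ZZ(\G_\tau)$. This gives $\bar\iota^*$ and the square.
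\end{proof}

We close with two remarks which are not needed for the proof.

\begin{rem}
The graph $\G_\tau$ is the expected parabolic moment graph. Indeed, by Lemma~\ref{lem:ext} and (F3) every element of $\Phi_\tau$ is a non-negative or a non-positive combination of $\Delta_\tau$. By (F2) we have $B(\bar\alpha,\mu)=B(\bar\alpha,\theta)\ge0$, with equality exactly when $\Delta_\alpha\subset\Theta$. So $\mu$ is dominant for $\Delta_\tau$, and its stabilizer in $W_\tau$ is generated by the $R_{\bar\alpha}$ with $\Delta_\alpha\subset\Theta$. In \cite{LZ} the operator $\T$ is assumed to preserve the span of $\Theta$. Then $\Theta$ is a union of blocks, and this stabilizer is the group denoted there by $(W_\Theta)_\tau$.
\end{rem}

\begin{rem}
The proof applies unchanged to any subspace $E\subset V$, any ring $k\subset l\subset\R$ and any partition of $\Delta$ into blocks $\Delta_\alpha\ni\alpha$ satisfying (F1)--(F3). One example which is not quadratic is the folding of $D_4$ to $G_2$. There $E$ is the fixed space of triality, the blocks are its orbits on $\Delta$, and $l=k$.
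\end{rem}

\end{document}
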